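\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{reminders}[theorem]{Reminders}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2em}

\newcommand{\C}{\mathbb{C}}
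\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Darb}{\mathrm{Darb}^{\lambda}_X}
\newcommand{\Quad}{\mathrm{Quad}^{\nabla}_X}
\newcommand{\DA}{\mathrm{Darb}^{\lambda,\A^1}_X}
\newcommand{\QA}{\mathrm{Quad}^{\nabla,\A^1}_X}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\Sing}{Sing}
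\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The Darboux stack up to isotopy]{The Darboux stack up to isotopy:\\ a short proof of contractibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a derived Deligne--Mumford stack with a $(-1)$-shifted exact symplectic form. We give a short proof of the contractibility theorem of Hennion--Holstein--Robalo: the stack of Darboux charts of $X$ becomes contractible modulo isotopies and quadratic bundles. We show that morphisms between two charts are the sections of a smooth stack, so that up to isotopy they are determined by their linear parts. For automorphisms, these are the solutions of $A+A^t+AHA^t=0$, where $H$ is the Hessian. An explicit homotopy then shows that stably the space of solutions does not depend on $H$.
\end{abstract}

\maketitle
\tableofcontents

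\section{Introduction}

\subsection{Main result}
Let $X$ be a derived Deligne--Mumford stack over $\C$ with a $(-1)$-shifted exact symplectic form $\lambda$. Locally, $X$ is the derived critical locus of a function $f$ on a smooth formal scheme $U$ \cite{BBJ,BG}. These presentations, or \emph{Darboux charts}, form a stack $\Darb$ on $X_\et$, introduced by Hennion, Holstein and Robalo \cite{HHR}. The monoid $\Quad$ of flat quadratic bundles acts on it by adding a quadratic form in new variables. Turning $\A^1$-families of isomorphisms into homotopies produces stacks $\DA$ and $\QA$, whose definitions we recall in Section~\ref{sec:reminders}. We give a new proof of the main theorem of \cite{HHR}, which underlies the gluing of matrix factorizations in \cite{HHR2}.

\begin{maintheorem}[Contractibility]\label{thm:main}
The morphism
\[
\DA\big/\QA\longrightarrow \ast_X
\]
is an equivalence of hypercomplete stacks on $X_\et$.
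\end{maintheorem}

The proof is suggested by an elementary computation.

\begin{example}\label{ex:intro}
Let $f$ be a function of $y\in\C^n$ with Hessian $H$. For any matrix $A$, the substitution $y\mapsto y+A^t\nabla f$ fixes the critical locus, and
\[
f(y+A^t\nabla f)-f(y)=\tfrac12\,(\nabla f)^t\,(A+A^t+AHA^t)\,\nabla f
\]
modulo the cube of the Jacobian ideal. The leading term thus vanishes on the scheme
\begin{equation}\label{eq:Gamma}
\Gamma_H=\{A\mid A+A^t+AHA^t=0\}.
\end{equation}
If $H$ is the identity matrix $1_k$, then $A\mapsto 1+A$ identifies $\Gamma_H$ with the orthogonal group $\Or_k$.
\end{example}

Up to isotopy, this leading term is all that matters. Let $x$ be a $\C$-point of $X$, let $R$ be the strict henselization of $X_\red$ at $x$, and let $\Delta^\bullet$ be the algebraic simplices.

\begin{maintheorem}\label{thm:stalk}
Darboux charts exist near $x$, and two of them are isomorphic near $x$ if and only if they have the same dimension. In the stalk of $\DA$ at $x$, the automorphism space of a chart with Hessian $H$ is $|\Gamma_H(R[\Delta^\bullet])|$.
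\end{maintheorem}

Adding $k$ squares replaces $H$ by $H\oplus 1_k$. To deduce Theorem~\ref{thm:main}, it remains to see that $|\Gamma_{H\oplus 1_k}(R[\Delta^\bullet])|$ is independent of $H$ as $k\to\infty$. This is a short matrix computation (Proposition~\ref{prop:stable}).

\subsection{Relation to earlier work}
The argument in \cite{HHR} has two separate parts. Transitivity of the action is proved by modifying Lagrangian structures and applying a formal Morse lemma (\S4.4 and Appendix~A there). Automorphisms are then studied through group completions, minimal models, exponential maps and Artin algebraization (\S\S5.4--5.5 there). Here one smoothness statement handles both parts, and none of these theorems or constructions is needed.

We use the definitions of \cite{HHR} but none of its lemmas. We do keep several of its ideas: morphisms of charts are the zeros of an ``isotropy defect'' between linear stacks, one compares stalks after passing to telescopes, and a hyperbolic form can absorb a defect. Two of its intermediate assertions conflict with our computation. We discuss them in Section~\ref{sec:complements}; they do not affect the proof given here.

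The substitution in Example~\ref{ex:intro} goes back to Tougeron \cite{Tou}. Comparisons of charts and their automorphisms on classical critical loci appear in \cite{Joy,BBDJS}, and in a relative setting in \cite{KKPS}. The principle that smooth objects are nil-invariant up to isotopy is familiar from $\A^1$-homotopy theory, compare \cite{MV}. Proposition~\ref{prop:stable} is a variant of the contractibility of infinite orthogonal Stiefel varieties \cite{ST}. The overall picture parallels the Giroux--Latour theory of generating functions \cite{Lat}.

\subsection{Outline}
Section~\ref{sec:reminders} recalls the definitions and proves a lifting lemma. Section~\ref{sec:linear} contains the linear algebra. In Section~\ref{sec:contract} we state the linearization theorem and deduce Theorems~\ref{thm:main} and~\ref{thm:stalk}. We prove it in Section~\ref{sec:linearization}, and end with some complements in Section~\ref{sec:complements}.

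\subsection{Conventions and notations}
We work over $\C$. Derived schemes are locally almost of finite presentation, $X$ is locally of finite presentation, and stacks are \'etale hypersheaves. Gradings are cohomological, and \emph{connective} means concentrated in degrees $\le0$. A \emph{point} of a complex is a point of its Dold--Kan space. We write $\cO(Y)$ for derived global functions and $Y_\dR$ for the de Rham stack $T\mapsto Y(T_\red)$. A \emph{nil-immersion} is a closed immersion that induces an isomorphism of reduced schemes.

\begin{reminders}\label{rem:standard}
We use the following standard facts.
\begin{enumerate}
\item\label{it:points} Nil-immersions do not change the small \'etale site. Stalks commute with colimits and finite limits. Since $X$ is Jacobson, the stalks at $\C$-points detect equivalences of hypersheaves on $X_\et$ \cite[Exp.~VIII]{SGA4}.
\item\label{it:smooth} Let $Y\to Y'$ be a map of stacks admitting a deformation theory, whose relative tangent complex is perfect and connective. Then it has the right lifting property with respect to nil-immersions of affine derived schemes. Indeed, these are convergent towers of square-zero extensions, and the obstruction groups vanish. If the relative tangent complex is zero, then $Y\simeq Y'\times_{Y'_\dR}Y_\dR$. See \cite[Ch.~1, \S\S5.5 and 8.3]{GR}.
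\item\label{it:koszul} A nil-immersion $Z\to W$ of affine derived schemes with $\LL_{Z/W}\simeq\cO_Z^n[1]$ is the derived zero locus of $n$ functions on $W$. One takes any lift of a basis of the conormal bundle to $H^0$ of the ideal; compare \cite[\S2.3]{KR}.
\item\label{it:trivfib} A map of simplicial spaces $K_\bullet\to K'_\bullet$ is a \emph{trivial fibration} if
\[
K_p\longrightarrow K(\partial\Delta^p)\times_{K'(\partial\Delta^p)}K'_p
\]
is surjective on $\pi_0$ for all $p\ge0$, where $K(\partial\Delta^p)$ is the matching object. This lifting property is stable under composition and limits of towers. It implies $|K_\bullet|\simeq|K'_\bullet|$: for a Reedy fibration of Reedy fibrant bisimplicial sets the displayed maps are surjective, so each row is a trivial Kan fibration.
\end{enumerate}
\end{reminders}

\section{Reminders on Darboux charts and isotopies}\label{sec:reminders}

\subsection{Darboux charts}
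The definitions below are those of \cite[\S\S3.3 and 4.1--4.3]{HHR}.

\begin{reminder}
For a morphism $Z\to Y$, let $\DR(Z/Y)$ be the Hodge-completed derived de Rham complex. Let $\DR^{\ge2}$ be the second step of the Hodge filtration and $\DR^{\le1}$ the quotient by it. These complexes are contravariant in the arrow $Z\to Y$, and are extended from affines to stacks by limits \cite{CPTVV}. In the affine case, $\DR^{\le1}(Z/Y)$ is the fibre of $d\colon\cO(Z)\to\LL_{Z/Y}$. There are natural maps
\[
\cO(Y)\to\DR(Z/Y),\qquad \DR^{\ge2}(Z/Y)\to\Lambda^2\LL_{Z/Y}[-2].
\]
The form $\lambda$ is a point of $\DR^{\le1}(X)$. Its boundary has a leading term $\omega\in\Lambda^2\LL_X[-1]$, which is non-degenerate. In particular $\LL_X$ has Tor-amplitude $[-1,0]$.
\end{reminder}

\begin{definition}\label{def:potential}
Given $X\leftarrow Z\to Y$, let $P(Z/Y)$ be the fibre of $\cO(Y)\to\DR^{\le1}(Z/Y)$ over the image of $\lambda$. Its points are called \emph{potentials} (Liouville structures over $\lambda$ in \cite{HHR}). The map factors through $\DR(Z/Y)$, so a potential induces a null-homotopy $\eta$ of the image of $\omega$ in $\Lambda^2\LL_{Z/Y}[-1]$.
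\end{definition}

\begin{definition}\label{def:darboux}
For $T\to X_\dR$ put $X_T=X\times_{X_\dR}T$. Consider factorizations $X_T\to Y\to T$ equipped with a potential on $X_T\to Y$. A \emph{morphism} $Y\to Y'$ is a map under $X_T$ and over $T$, together with a path from the pulled back potential of $Y'$ to that of $Y$. The objects and the invertible morphisms form an $\infty$-groupoid $F(T)$, and base change makes $F$ a stack over $X_\dR$.

For a stack $G$ over $X_\dR$, let $G_{|X}$ be the stack $S\mapsto G(S_\dR)$ on affine \'etale $S\to X$. A \emph{thickening} of $S$ is a nil-immersion $S\to U$ into a smooth affine formal scheme. A \emph{Darboux chart} is a thickening with a potential such that the map $\TT_U|_S\to\LL_{S/U}[-1]$ induced by $\omega$ and $\eta$ is an equivalence. Darboux charts span the full substack $\Darb\subset F_{|X}$.
\end{definition}

For any thickening, $\LL_{S/U}[-1]$ is a vector bundle, by the amplitude of $\LL_X$. All our statements are local. We therefore always shrink $S$ so that this bundle is free and $U$ has \emph{coordinates}, that is, a formally \'etale map to an affine space.

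\begin{reminder}\label{rem:action}
Let $(Q,q)$ be a non-degenerate quadratic bundle on $T$, and $\widehat Q$ its completion along the zero section. As $q$ vanishes to second order, it is a point of the fibre of $\cO(\widehat Q)\to\DR^{\le1}(T/\widehat Q)$ over $0$. For $Y\in F(T)$, let $Y\boxplus Q$ be $Y\times_T\widehat Q$ with $q$ added to the potential. This is an action on $F$ of the commutative monoid $\BO=\coprod_k\mathrm{B}\Or_k$. Let $Q_k$ be the trivial bundle with the sum of $k$ squares. The sections locally isomorphic to some $Q_k$ span $\Quad\subset\BO_{|X}$.
\end{reminder}

\subsection{Isotopies}
Let $G$ be a presheaf of spaces on affine derived schemes over a stack. Its $\A^1$-localization is $\Sing G\colon T\mapsto|G(T\times\Delta^\bullet)|$, see \cite{MV}. Let $L$ be the localization of presheaves onto those $G$ whose path presheaves $\Path_G(a,b)$ are all $\A^1$-invariant. The next lemma is also in \cite[\S5.2]{HHR}; we include the proof.

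\begin{lemma}\label{lem:L}
The map $G\to LG$ is bijective on $\pi_0$, and $\Path_{LG}(a,b)\simeq\Sing\Path_G(a,b)$. The functor $L$ preserves finite products.
\end{lemma}

\begin{proof}
Let $G'(T)$ be the realization of the simplicial space formed by the components of $G(T\times\Delta^\bullet)$ that come from $G(T)$. The $\pi_0$ of this simplicial space is constant, and loops commute with realizations of pointed connected spaces. So $G\mapsto G'$ has all the stated properties. Since $\Sing$ is a localization, both natural maps $G'\to G''$ are equivalences, and $G\simeq G'$ exactly when the path presheaves of $G$ are $\A^1$-invariant. Hence $G'\simeq LG$ by \cite[Prop.~5.2.7.4]{HTT}.
\end{proof}

\begin{definition}[{\cite[\S5.3]{HHR}}]\label{def:isotopic}
For a stack $G$ over $X_\dR$, let $\Phi G$ be the sheafification of $LG$ on the site of affine derived schemes over $X_\dR$. Then
\[
\DA\subset(\Phi F)_{|X}\qquad\text{and}\qquad\QA\subset(\Phi\BO)_{|X}
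\]
are the full substacks of sections that locally come from $\Darb$ and $\Quad$ (see also Remark~\ref{rem:pi0}). As $\Phi$ and restriction preserve finite products, the action descends. The quotient of a module $D$ by a monoid $M$ is the bar construction $D/M=D\otimes_M\ast$.
\end{definition}

A presheaf $G$ is \emph{nil-invariant} if $G(T)\simeq G(T_\red)$ for all affine $T$.

\begin{lemma}\label{lem:nil}
Let $G$ be a nil-invariant presheaf over $S_\dR$, with sheafification $G^+$. Then $G^+$ is nil-invariant, and $G^+(S'_\dR)\simeq G^+(S'_\red)$ for $S'$ affine \'etale over $S$. The stalk of $S'\mapsto G^+(S'_\dR)$ at $x$ is the colimit of the $G(S'_\red)$ over the \'etale neighbourhoods $S'$ of $x$.
\end{lemma}

\begin{proof}
Sheafification commutes with restriction to the small \'etale site of $T$, which is also that of $T_\red$. So $G^+$ is nil-invariant, that is, right Kan extended from reduced affine schemes. Among those over $S'_\dR$, the scheme $S'_\red$ is final. Finally, sheafification does not change stalks.
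\end{proof}

\subsection{Smoothness and isotopies}
For a perfect complex $E$ on $W$, let $\VV(E)$ be the stack over $W$ that sends $W'$ to the space of points of $\Gamma(W',E)$.

\begin{lemma}\label{lem:lift}
Let $E,E'$ be connective perfect complexes on an affine derived scheme $W$. Let $\cN$ be the zero locus of a possibly non-linear map $\delta\colon\VV(E)\to\VV(E')$ over $W$. Assume that at each $\C$-point of $\cN$, the differential of $\delta$ relative to $W$ is surjective on $H^0$. Then for every nil-immersion $W_0\to W$ the map
\[
\cN(W\times\Delta^\bullet)\longrightarrow\cN(W_0\times\Delta^\bullet)
\]
is a trivial fibration.
\end{lemma}

\begin{proof}
The stacks $\VV(E)$ and $\VV(E')$ admit a deformation theory, and take pushouts of affines along closed immersions to pullbacks. Both properties pass to $\cN$. The second one shows that the $p$-th matching object of $\cN(W\times\Delta^\bullet)$ is $\cN(W\times\partial\Delta^p)$, where $\partial\Delta^p=\{t_0\cdots t_p=0\}$. It also identifies the map of Reminder~\ref{rem:standard}\ref{it:trivfib} with restriction along the nil-immersion
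\[
(W\times\partial\Delta^p)\amalg_{W_0\times\partial\Delta^p}(W_0\times\Delta^p)\longrightarrow W\times\Delta^p .
\]
The relative tangent complex of $\cN$ is the fibre of the differential $E\to E'$. It is perfect, and it is connective by the assumption and Nakayama's lemma. We conclude by Reminder~\ref{rem:standard}\ref{it:smooth}.
\end{proof}

\begin{example}\label{ex:O}
Taking $\delta(g)=g^tg-1$ gives $\Sing\Or_k(T)\simeq\Sing\Or_k(T_\red)$.
\end{example}

\section{Linear Darboux charts}\label{sec:linear}

In this section $R$ is any ordinary $\C$-algebra, $\LL$ is a perfect complex over $R$, and $\omega$ is a point of $\Lambda^2\LL[-1]$.

\subsection{Morphisms of linear charts}

\begin{construction}\label{con:alpha}
Let $u\colon\LL\to C[1]$ be a map such that $C$ and $\Omega=\fib(u)$ are finite free modules. Then $\LL\simeq[C\xrightarrow{d}\Omega]$ and
\[
\Lambda^2\LL[-1]\simeq[\Sym^2C\to C\otimes\Omega\to\Lambda^2\Omega]\quad\text{in degrees }-1,0,1 .
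\]
The map induced by $u$ is the projection onto $\Sym^2C[1]$. The null-homotopies of $u(\omega)$ thus form a set $\overline\cP$, which is a torsor under $\Sym^2C$. An element $\eta\in\overline\cP$ lifts $\omega$ to the subcomplex $[C\otimes\Omega\to\Lambda^2\Omega]$. In other words, it gives a tensor $\alpha\in C\otimes\Omega$ such that $(d\otimes1)\alpha$ is symmetric. As a map $\Omega^\vee\to C$, the tensor $\alpha$ is the one appearing in Definition~\ref{def:darboux}.
\end{construction}

\begin{definition}
The pair $\ell=(u,\eta)$ is a \emph{linear chart} if $\alpha$ is a perfect pairing. There are then bases $(\xi_i)$ of $C$ and $(\epsilon_i)$ of $\Omega$ with $\alpha=\sum\xi_i\otimes\epsilon_i$. In such bases $d$ is a symmetric matrix, the \emph{Hessian} of $\ell$.

Let $\ell'=(u'\colon\LL\to C'[1],\eta')$ be a second linear chart. Let $\overline\cE$ be the space of maps $C'[1]\to C[1]$ under $\LL$. Pushing $\eta'$ forward defines $\bar\delta\colon\overline\cE\to\overline\cP$. The \emph{morphisms} $\ell\to\ell'$ are the points of $\Gamma_{\ell,\ell'}=\bar\delta^{-1}(\eta)$. We regard $\overline\cE$, $\overline\cP$ and $\Gamma_{\ell,\ell'}$ as functors of ordinary $R$-algebras.
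\end{definition}

\begin{lemma}\label{lem:linear}
Let $\ell,\ell'$ have ranks $n,m$, and let $H$ be the Hessian of $\ell'$.
\begin{enumerate}
\item\label{it:formula} One can identify $\overline\cE$ with the $n\times m$ matrices and $\overline\cP$ with the symmetric $n\times n$ matrices, so that for some matrix $c_0$
\[
\bar\delta(A)=c_0A^t+Ac_0^t+AHA^t .
\]
For $\ell=\ell'$ this identifies $\Gamma_{\ell,\ell}$ with the scheme $\Gamma_H$ of \eqref{eq:Gamma}, the identity being $A=0$.
\item\label{it:submersive} The differential of $\bar\delta$ is surjective along $\Gamma_{\ell,\ell'}$, which is therefore smooth over $R$. If $n=m$, every morphism $\ell\to\ell'$ is invertible.
\item\label{it:nonempty} If $R=\C$ and $n=m$, then $\Gamma_{\ell,\ell'}(\C)\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:formula} Use the presentation $\LL=[C'\xrightarrow{H}\Omega']$. Then $\omega$ is the cycle $\sum(\xi_i\otimes\epsilon_i-\epsilon_i\otimes\xi_i)$ in $\LL\otimes\LL$, and $\eta'$ is the zero null-homotopy. Represent $u$ by a chain map $c_0\colon C'\to C$. A map under $\LL$ is a map $c\colon C'\to C$ with a homotopy $A\colon\Omega'\to C$ from $c_0$ to $c$, so that $c=c_0+AH$. There are no higher homotopies, for degree reasons. Hence $\overline\cE$ is the set of matrices $A$.

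The induced homotopy from $c_0\otimes c_0$ to $c\otimes c$ is $A\otimes c_0+c\otimes A$. Its value on $\omega$ is
\[
-\sum_i\,(A\epsilon_i\otimes c_0\xi_i+c\,\xi_i\otimes A\epsilon_i)=-(Ac_0^t+cA^t).
\]
Now $(c_0\otimes c_0)(\omega)$ is strictly zero, so its null-homotopies are the symmetric tensors. Choosing the sign of this identification suitably gives the formula. If $\ell=\ell'$ we take $c_0=1$, and then $\eta=0$.

\ref{it:submersive} A morphism induces maps $c\colon C'\to C$ and $\Omega'\to\Omega$ which carry $\alpha'$ to $\alpha$. Since $\alpha$ is perfect, both maps are surjective. They are therefore bijective if $n=m$. The differential of $\bar\delta$ at $A$ is $B\mapsto cB^t+Bc^t$, which is surjective because $c$ has a section.

\ref{it:nonempty} Choose the bases so that $H=0_r\oplus1_{m-r}$. Changing $c_0$ by a homotopy, we may assume $c_0=(\iota\ \ 0)$. Here $\iota$ is the map $K=H^{-1}(\LL)\to C$ induced by $u$, which is injective because $\fib(u)$ lies in degree $0$. For $A=(A_1\ A_2)$ the equation to be solved is
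\[
\iota A_1^t+A_1\iota^t+A_2A_2^t=\eta .
\]
We have $\dim C/K=m-r$, and every complex symmetric matrix is of the form $BB^t$ with $B$ square. So we can choose $A_2$ to solve the equation in $\Sym^2(C/K)$. The terms in $A_1$ take every value in the kernel of $\Sym^2C\to\Sym^2(C/K)$, which finishes the proof.
\end{proof}

\subsection{Stabilization}
For a symmetric matrix $H$ over $R$, put $\gamma(H)=|\Gamma_H(R[\Delta^\bullet])|$, pointed at $A=0$.

\begin{proposition}\label{prop:stable}
For every $i\ge0$, the maps $A\mapsto0\oplus A$ induce a bijection
\[
\colim_k\pi_i\,\gamma(1_k)\longrightarrow\colim_k\pi_i\,\gamma(H\oplus1_k),
\]
where the transition maps are $A\mapsto A\oplus0$.
\end{proposition}

\begin{proof}
Call a matrix $e$ an \emph{isometry} $H\to H'$ if $e^tH'e=H$. It induces a pointed map $\gamma(H)\to\gamma(H')$ by $A\mapsto eAe^t$, compatibly with composition. An isometry over $R[t]$ gives a pointed homotopy between the maps obtained at $t=0$ and $t=1$. All maps in the statement come from the evident inclusions.

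Let $n$ be the size of $H$, and let $h=\left(\begin{smallmatrix}0&1_n\\1_n&0\end{smallmatrix}\right)$, which is congruent to $1_{2n}$ over $\C$. For an \emph{arbitrary} matrix $e$ of the right size,
\[
\hat e=\begin{pmatrix}e\\1_n\\\tfrac12(H-e^tH'e)\end{pmatrix}
\]
is an isometry $H\to H'\oplus h$. This has two consequences.
\begin{enumerate}[label=(\roman*)]
\item Every $H$ has an isometry to some $1_k$: take $H'$ of size $0$.
\item Any two isometries $e_0,e_1\colon H\to H'$ induce homotopic pointed maps $\gamma(H)\to\gamma(H'\oplus1_{2n})$. Indeed, the column $(e_j,\,t\cdot1_n,\,0)$ is an isometry over $R[t]$ joining $(e_j,0,0)$ to $\hat e_j$. The isometry $\hat e$ for $e=(1-t)e_0+te_1$ joins $\hat e_0$ to $\hat e_1$.
\end{enumerate}
By (i), there is for each $k$ a chain of isometries
\[
1_k\longrightarrow H\oplus1_k\longrightarrow1_{k'}\longrightarrow H\oplus1_{k'},\qquad k'\ge k,
\]
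whose outer maps are the inclusions. By (ii), after enlarging $k'$, the composites of two consecutive maps induce the transition maps on $\pi_i$. The first composite gives injectivity and the second gives surjectivity.
\end{proof}

\section{The contractibility theorem}\label{sec:contract}

\subsection{Linear parts}

\begin{construction}\label{con:linearpart}
Let $U$ be a Darboux chart of $S$. Restricting $\LL_S\to\LL_{S/U}$ and $\eta$ to $S_\red$ gives a linear chart $\ell(U)$. The Hessian of $U$ is by definition that of $\ell(U)$; for a derived critical locus it is the usual one. We write $\Gamma_{U,V}=\Gamma_{\ell(U),\ell(V)}$, a scheme over $S_\red$.

For $T\to S_\dR$, let $S_T\to U_T\to T$ be the base change of the chart. A morphism $U_T\to V_T$ induces a map $\LL_{S_T/V_T}\to\LL_{S_T/U_T}$ under $\LL_{S_T/T}$, compatible with the null-homotopies. Restricting it to $T_\red$ gives its \emph{linear part}, and so a map
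\[
\Hom(U_T,V_T)\longrightarrow\Gamma_{U,V}(T_\red),
\]
natural in $T$.
\end{construction}

\begin{observation}\label{obs:sum}
Under $\boxplus$, relative cotangent complexes and null-homotopies add up. Hence $\ell(U\boxplus Q)=\ell(U)\oplus\ell(Q)$, naturally in isomorphisms of $U_T$ and of $Q$. Here $\ell(Q)$ is the linear chart of the zero complex with $C=\Omega=Q^\vee$ and $d=1$, and its tensor $\alpha$ is a fixed non-zero multiple of $q$. We absorb this constant in the bases. If $U$ has Hessian $H$, then $U\boxplus Q_k$ is thus a Darboux chart with Hessian $H\oplus1_k$. If $\phi\in\Aut(U_T)$ has linear part $A$ and $g\in\Or_k(T)$, then $\phi\boxplus g$ has linear part $A\oplus(g^t-1)$.
\end{observation}

The following two statements are proved in Section~\ref{sec:linearization}. The first is the Darboux theorem of \cite{BBJ,BG}, which we reprove for the given exact form $\lambda$.

\begin{proposition}\label{prop:exist}
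Every $\C$-point of $X$ has an \'etale neighbourhood with a Darboux chart.
\end{proposition}

\begin{theorem}[Linearization]\label{thm:lin}
Let $U,V$ be Darboux charts of $S$. Let $T$ be an affine derived scheme over $S_\dR$, or $S_\dR$ itself. Then
\[
\Hom(U_{T\times\Delta^\bullet},V_{T\times\Delta^\bullet})\longrightarrow\Gamma_{U,V}(T_\red\times\Delta^\bullet)
\]
is a trivial fibration. If $\dim U=\dim V$, all the morphisms on the left are invertible.
\end{theorem}

\subsection{Deducing contractibility}
Fix a $\C$-point $x$ of $X$, and let $R$ be the strict henselization of $X_\red$ at $x$. Let $M$ and $D$ be the stalks of $\QA$ and $\DA$ at $x$.

\begin{proof}[Proof of Theorem~\ref{thm:stalk}]
Charts exist by Proposition~\ref{prop:exist}. Let $U,V$ be charts of the same dimension at $x$. By Lemma~\ref{lem:linear}, the scheme $\Gamma_{U,V}$ is smooth over $S_\red$ and has a point over $x$. It therefore has a section after shrinking $S$ in the \'etale topology. Theorem~\ref{thm:lin} for $T=S_\dR$, in simplicial degree $0$, lifts this section to an isomorphism $U\simeq V$. The converse is clear.

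By Lemma~\ref{lem:L} and left exactness of sheafification, the automorphism sheaf of $U$ in $\Phi F$ is the sheafification of $T\mapsto|\Aut(U_{T\times\Delta^\bullet})|$. By Theorem~\ref{thm:lin}, this is the nil-invariant presheaf $T\mapsto|\Gamma_H(T_\red\times\Delta^\bullet)|$. Lemma~\ref{lem:nil} now gives $\Omega_UD\simeq\gamma(H)$.
\end{proof}

\begin{corollary}\label{cor:stalks}
Dimension and rank give an injection $\pi_0D\to\mathbb N$ and a bijection $\pi_0M\to\mathbb N$. For a chart $U$ with Hessian $H$ there are equivalences
\[
\Omega_{Q_k}M\simeq\gamma(1_k),\qquad\Omega_{U\boxplus Q_k}D\simeq\gamma(H\oplus1_k),
\]
under which $U\boxplus-$ induces $A\mapsto0\oplus A$, and adding $Q_1$ induces $A\mapsto A\oplus0$.
\end{corollary}

\begin{proof}
Between objects of different dimension or rank the path presheaves are empty, and they remain so after $\Sing$ and sheafification. The loop spaces of $M$ are computed like those of $D$, with Example~\ref{ex:O} in place of Theorem~\ref{thm:lin} and the identification $g\mapsto g^t-1$. The rest is Theorem~\ref{thm:stalk} and Observation~\ref{obs:sum}.
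\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Reminder~\ref{rem:standard}\ref{it:points}, it suffices to show $D/M\simeq\ast$. For an $M$-module $N$, form the telescope
\[
N_\infty=\colim\big(N\xrightarrow{\ Q_1\ }N\xrightarrow{\ Q_1\ }\cdots\big)\simeq N\otimes_MM_\infty .
\]
Since $M_\infty\otimes_M\ast\simeq\colim(\ast\to\ast\to\cdots)\simeq\ast$, we have $N_\infty/M\simeq N/M$.

Choose a chart $U$ near $x$, and consider the module map $U\boxplus-\colon M\to D$. By Corollary~\ref{cor:stalks}, the induced map $M_\infty\to D_\infty$ is a translation of $\Z$ on $\pi_0$. On $\pi_{i+1}$, at any base point, it is the bijection of Proposition~\ref{prop:stable}. It is therefore an equivalence, and
\[
D/M\simeq D_\infty/M\simeq M_\infty/M\simeq\ast .\qedhere
\]
\end{proof}

\section{Linearization of morphisms of Darboux charts}\label{sec:linearization}

\subsection{Potentials on a thickening}
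Let $S\to U$ be a thickening. For a stack $W$ over $U$, put $S_W=S\times_UW$ and
\begin{gather*}
\cP(W)=P(S_W/W),\qquad I_W=\fib\big(\cO(W)\to\cO(S_W)\big),\\
J_W=\fib\big(\cO(W)\to\DR^{\le1}(S_W/W)\big).
\end{gather*}
The functor $\cP$ takes colimits to limits. If $W$ is an ordinary affine scheme over $S_\red$, then $S_W\to W$ has a section. We write $C[1]$ for the restriction of $\LL_{S_W/W}$ along it, which is also $\LL_{S/U}|_W$.

\begin{lemma}\label{lem:IJ}
For affine $W$, the complexes $I_W$ and $J_W$ are perfect, connective and compatible with base change. If $W$ is ordinary and lies over $S_\red$, then $J_W$ is a sum of shifts of free modules, and the natural maps
\[
I_W\to\LL_{S_W/W}[-1]\to C,\qquad J_W\to\DR^{\ge2}(S_W/W)\to\Sym^2C
\]
are bijective on $H^0$.
\end{lemma}

\begin{proof}
By Reminder~\ref{rem:standard}\ref{it:koszul}, $\cO(S_W)$ is a Koszul complex on $n$ functions, and $\LL_{S_W/W}\simeq\cO(S_W)^n[1]$. This gives perfectness and base change.

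Suppose that $W=\Spec B$ is ordinary and lies over $S_\red$. The section forces the $n$ functions to vanish. So $\cO(S_W)=B[\xi_1,\dots,\xi_n]$, with $\xi_i$ in degree $-1$ and zero differential. Put $z_i=d\xi_i$; these form a basis of $C$. Then $I_W$ is connective and $H^0(I_W)=\bigoplus B\xi_i\cong C$.

The de Rham complex is the Koszul resolution $B[\xi][[z]]$ of $B$, with $z_i$ in degree $0$, filtered by the degree in $z$. Hence $J_W\simeq(z)^2B[\xi][[z]]$. This complex is connective, with $H^0=(z)^2/(z)^3=\Sym^2C$. Moreover $J_W$ is obtained by base change from the same complex over $\C$, so it is a sum of shifts of free modules.

For general affine $W$, every $\C$-point lies over $S_\red$. Connectivity then follows from Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
After shrinking $S$, embed it in a smooth affine scheme with the same Zariski tangent space at $x$, and let $U$ be the formal completion. Write $U=\colim W_k$ as a sequence of nil-immersions of affine schemes. Since $J$ is connective, each $\cP(W_k)$ is non-empty and each $\pi_0\cP(W_{k+1})\to\pi_0\cP(W_k)$ is surjective. So $U$ has a potential. At $x$, the map $d\colon C\to\Omega$ of Construction~\ref{con:alpha} is zero. The non-degeneracy of $\omega$ then says that $\alpha$ is perfect at $x$, and hence near $x$.
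\end{proof}

\subsection{The stack of morphisms}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Let $s_U$ and $s_V$ be the potentials of the two charts.

\smallskip\noindent\emph{Step 1: morphisms are sections of a stack over $U$.}
For $W\to U$ put $\cE(W)=\Map_{S_W/}(W,V)$. A point $\phi\in\cE(W)$ is a map of arrows $(S_W\to W)\to(S\to V)$, so it gives a potential $\delta(\phi)=\phi^*s_V\in\cP(W)$. Define
\[
\cM(W)=\text{the fibre of }\delta\colon\cE(W)\to\cP(W)\text{ over }s_U|_W .
\]
This functor takes colimits to limits. We have $S\times_UU_T=S_T$ and $V_T=V\times_{S_\dR}T$. Also $U_T$ and $S_T$ have the same maps to $S_\dR$. So a map $U_T\to V_T$ under $S_T$ and over $T$ is simply a point of $\cE(U_T)$. Replacing $T$ by $T\times\Delta^\bullet$, we get
\begin{equation}\label{eq:hom}
\Hom(U_{T\times\Delta^\bullet},V_{T\times\Delta^\bullet})\simeq\cM(U_T\times\Delta^\bullet).
\end{equation}

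Let $y_1,\dots,y_m$ be coordinates on $V$, and let $W$ be affine. As $S_W\to W$ is a nil-immersion, $\cE(W)$ is the space of lifts of the functions $y_j\in\cO(S_W)$ to $\cO(W)$. Over $W$, the stack $\cE$ is thus a torsor under $\VV(I_W^m)$, and it is trivial because $I_W$ is connective. Likewise, $s_U$ identifies $\cP$ with $\VV(J_W)$. So over $W$ the stack $\cM$ is a zero locus of the kind considered in Lemma~\ref{lem:lift}.

\smallskip\noindent\emph{Step 2: over $S_\red$, the map $\delta$ is $\bar\delta$ on $\pi_0$.}
Let $W$ be an ordinary affine scheme over $S_\red$, and consider the sets $\overline\cE(W)$ and $\overline\cP(W)$ attached to $\ell(U)$ and $\ell(V)$. Take relative cotangent complexes and the null-homotopies of Definition~\ref{def:potential}, and restrict along the section $W\to S_W$. By naturality, this gives a commutative square
\[
\begin{array}{ccc}
\cE(W)&\xrightarrow{\ \delta\ }&\cP(W)\\[2pt]
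\big\downarrow&&\big\downarrow\\[2pt]
\overline\cE(W)&\xrightarrow{\ \bar\delta\ }&\overline\cP(W).
\end{array}
\]
We claim that the vertical maps are bijective on $\pi_0$. The right one is a map of torsors over $J_W\to\Sym^2C$. For the left one, $\LL_{S/V}$ is the cofibre of $(dy_j)\colon\cO_S^m\to\LL_S$. So $\overline\cE(W)$ is the set of null-homotopies of the $dy_j$ in $C[1]$. A lift of $y_j$ to $\cO(W)$ is sent to the null-homotopy of $dy_j$ that it induces. This is a map of torsors over $I_W^m\to C^m$. The claim now follows from Lemma~\ref{lem:IJ}.

Passing to fibres, we get a map $\cM(W)\to\Gamma_{U,V}(W)$. Its composite with the restriction $\cM(U_T)\to\cM(T_\red)$ is the linear part of Construction~\ref{con:linearpart}.

\smallskip\noindent\emph{Step 3: $\cM$ is smooth over $U$.}
A $\C$-point of $\cM$ lies over a $\C$-point of $S_\red$. On $H^0$, the differential of $\delta$ at that point is the map induced by $\delta$ on $\pi_0$ of the $\C[\varepsilon]/(\varepsilon^2)$-points of the fibre that extend it. By Step~2 it is the differential of $\bar\delta$, which is surjective by Lemma~\ref{lem:linear}\ref{it:submersive}. So the hypothesis of Lemma~\ref{lem:lift} holds.

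Next, $U_T$ is the colimit of a sequence of nil-immersions of affine derived schemes $T_\red=W_0\to W_1\to\cdots$. For $T=S_\dR$ we have $U_T=U$, and this is clear. For affine $T$, coordinates give $U\simeq\A^n\times_{\A^n_\dR}S_\dR$. Lifting $T\to\A^n_\dR$ to $\A^n$ then gives $U_T\simeq\widehat\A^n\times T$, which has the required form. We apply Lemma~\ref{lem:lift} to each $W_k\to W_{k+1}$ and pass to the limit. It follows that
\begin{equation}\label{eq:first}
\cM(U_T\times\Delta^\bullet)\longrightarrow\cM(T_\red\times\Delta^\bullet)
\end{equation}
is a trivial fibration.

\smallskip\noindent\emph{Step 4: the higher homotopy of $\cM$ does not contribute.}
We show that
\begin{equation}\label{eq:second}
\cM(T_\red\times\Delta^\bullet)\longrightarrow\Gamma_{U,V}(T_\red\times\Delta^\bullet)
\end{equation}
is a trivial fibration. Put $W=T_\red\times\Delta^p$ and $W'=T_\red\times\partial\Delta^p$. As in Lemma~\ref{lem:lift}, the matching objects are the values on $W'$. So let $\theta\in\Gamma_{U,V}(W)$, and let $(\phi',\sigma')\in\cM(W')$ lift $\theta|_{W'}$, where $\sigma'$ is a path from $\delta(\phi')$ to $s_U$.

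By Step~2, $\theta$ lifts to some $\phi\in\cE(W)$, and $\phi|_{W'}$ is equivalent to $\phi'$. We may thus assume $\phi'=\phi|_{W'}$. By Step~2 again, there is a path $\sigma$ from $\delta(\phi)$ to $s_U$. The paths $\sigma|_{W'}$ and $\sigma'$ differ by a class in $H^{-1}(J_{W'})$. This class lifts to $H^{-1}(J_W)$, because $J_W$ is a sum of shifts of free modules and $\cO(W)\to\cO(W')$ is surjective. After correcting $\sigma$ by the lift, $(\phi,\sigma)$ extends $(\phi',\sigma')$.

\smallskip\noindent\emph{Step 5: conclusion.}
The first assertion follows from \eqref{eq:hom}, \eqref{eq:first} and \eqref{eq:second}. If $\dim U=\dim V$, the linear part of any morphism is invertible by Lemma~\ref{lem:linear}\ref{it:submersive}. The relative cotangent complex of the morphism is perfect and vanishes on the reduced subscheme, so it is zero. The morphism is also an isomorphism on reduced subschemes. It is therefore invertible by Reminder~\ref{rem:standard}\ref{it:smooth}.
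\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:stalk}.

\section{Complements}\label{sec:complements}

We end by comparing with some formulations in \cite{HHR}. As before, $R$ is the strict henselization of $X_\red$ at $x$.

\begin{remark}\label{rem:pi0}
In \cite[\S5.3]{HHR}, the stack $\DA$ is written as the pullback of $(\Phi F)_{|X}$ along $\pi_0\Darb\to\pi_0(\Phi F)_{|X}$. This agrees with Definition~\ref{def:isotopic}, whether the sheaf $\pi_0(\Phi F)$ is formed before or after restricting. In both cases the map is injective, because charts are locally classified by their dimension. If $\pi_0$ is formed after restricting, there is nothing more to check. If it is formed before, a section $s$ of the pullback has locally the property that $\Path(s,U)$ is a torsor over $S_\dR$ under the automorphism sheaf of a chart $U$. That sheaf is nil-invariant, and hence so is the torsor. By Lemma~\ref{lem:nil}, $s$ is then equivalent to $U$ \'etale locally on $S$. The same argument applies to $\QA$.
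\end{remark}

\begin{warning}[Stabilization is necessary]
The key proposition of \cite[\S5.4]{HHR} asserts that, for a chart whose Hessian vanishes at $x$, automorphisms agree up to isotopy with those of the added quadratic space, already before stabilizing. This fails in general. Take $f=y_1y_2y_3+y_2^3+y_3^3$ and $x=0$. The reduced critical locus is the $y_1$-axis, and on it $H=0\oplus y_1h$ with $h=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $A'$ be the lower right $2\times2$ block of $A$. Then $A\mapsto1+y_1A'h$ maps $\Gamma_H$ to the orthogonal group of $h$, and the points of this group over $R[\Delta^\bullet]$ form a constant simplicial set. The solution
\[
A=0\oplus\begin{pmatrix}0&1\\-(1+y_1)^{-1}&0\end{pmatrix}
\]
is sent to $\mathrm{diag}(1+y_1,(1+y_1)^{-1})\ne1$. So $\gamma(H)$ is disconnected, although the Hessian vanishes at $x$ and no quadratic space was added.
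\end{warning}

\begin{warning}[Isotopies must be imposed before restricting]
Following \cite{HHR}, we applied $\Phi$ over $X_\dR$ and then restricted to $X_\et$. It is asserted in \cite[\S5.3]{HHR} that this restriction commutes with colimits, which would allow one to work with families over $S_\dR\times\Delta^\bullet$ instead. For Darboux charts the outcome is indeed the same, by the case $T=S_\dR$ of Theorem~\ref{thm:lin}. For quadratic bundles it is not. Flat isotopies give $|\Or_k(\C[\Delta^\bullet])|$ in place of $|\Or_k(R[\Delta^\bullet])|$, and for $k=2$ these are the discrete groups $\Or_2(\C)$ and $\Or_2(R)$.

The difference survives stabilization. Take $X=T^*[-1]\A^2$ and $x=0$. Then $R$ is regular, and $\pi_1|\mathrm{GL}(R[\Delta^\bullet])|=K_2(R)$ by \cite[Ch.~IV, \S11]{Wei}. The composite $\mathrm{GL}\to\Or\to\mathrm{GL}$ of the hyperbolic and forgetful maps doubles Steinberg symbols. The class $2\{1+y_1,1+y_2\}$ does not come from $K_2(\C)$, since its $d\log$ in $\Omega^2_{R/\C}$ is non-zero. With this variant of $\QA$, the map $M_\infty\to D_\infty$ would therefore not be surjective on $\pi_2$. This is why we have kept to the definition as it is given in \cite{HHR}.
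\end{warning}

\end{document}
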